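\documentclass[twocolumn,amsmath,amssymb,aps,pra]{revtex4}
\usepackage{bm}
\newcommand{\fp}{\mathrm{f.p.}\!}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\TB}{T_{\rm BKT}}

\begin{document}

\title{Universal energy shift of a mobile impurity in a two-dimensional Fermi superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mobile impurity has been proposed as a probe of the superfluid transition of a two-dimensional Fermi gas, on the basis of second-order perturbation theory in a mean-field bath. We solve this problem in the BCS regime to all orders in the impurity-fermion and fermion-fermion interactions, at leading order in the ratio of the gap $\Delta$ to the Fermi energy. Pairing shifts the ground-state energy of the polaron by $-[\Gamma(1/4)^4/24\pi](\nu_c^2-2\nu_s^2)\sqrt{M}\Delta^{3/2}/k_F$, where $M$ is its effective mass and $\nu_c$, $\nu_s$ are the total number and the spin imbalance of the fermions in its dressing cloud. For a spin-independent interaction, the energy rises between zero temperature and the transition by $2.78$ times the linewidth at the transition, whatever the mass and coupling of the impurity. We also follow the polaron free energy through the Berezinskii-Kosterlitz-Thouless transition. It is governed by the equation of state of the classical $|\psi|^4$ model, has no step, and is only about $30\%$ steeper at the transition than on the mean-field curve.
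\end{abstract}

\maketitle

\section{Introduction}
An impurity in a quantum gas forms a quasiparticle, the polaron, whose energy can be measured precisely and carries information about the medium~\cite{Review}. This makes it an attractive probe of two-dimensional (2D) Fermi gases. These have been brought into the superfluid phase~\cite{Ries,Sobirey}, which they enter through a Berezinskii-Kosterlitz-Thouless (BKT) transition~\cite{KT,K74,NK}.

Much less is known about polarons in paired media than in an ideal Fermi sea. In three dimensions they have been treated with variational and $T$-matrix approximations~\cite{Nishida,YiCui,Hu,Amelio}, and to second order in the impurity coupling~\cite{Pierce,Bigue}. An exact solution exists for an infinitely heavy impurity in a mean-field superfluid~\cite{Wang}. Recent studies of impurities near the BKT transition concern Bose gases~\cite{Isaule,Comaron,Velasco}.

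The closest earlier work is that of Alhyder and Bruun~\cite{AB}. They evaluated the second-order self-energy of an impurity in a 2D BCS state numerically and found that pairing lowers the polaron energy. By setting the gap to zero above $\TB$, they obtained a step in this energy, which they interpreted as the limit of a steep but continuous rise. They left open the width of this rise, the role of the collective mode, and the extension to strong impurity coupling.

Here we address these three questions in the BCS regime. The recoil of the polaron makes the dependence of its energy on gap and temperature nonanalytic, with exponent $3/2$. This term dominates all others, including that of the collective mode, and a Ward identity fixes its coefficient at any coupling. We obtain the zero-temperature shift in closed form, Eq.~\eqref{zero}, a parameter-free relation between shift and linewidth, Eq.~\eqref{ratio}, and the free energy through the transition, Eq.~\eqref{crit}.

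We build on three known ideas. Recoil weakens the coupling to soft particle-hole pairs and gives a damping with exponent $3/2$ in a normal 2D Fermi sea~\cite{Rosch,Pimenov}. The forward scattering amplitude of a polaron is a thermodynamic derivative~\cite{BruunRecati,Trefzger}. Finally, the fluctuation region of weakly interacting 2D $|\psi|^4$ models is universal~\cite{PS}.

\section{System}
We consider an impurity with position $\bm R$, momentum $\bm P$ and mass $m_I$ in a balanced 2D gas of fermions with mass $m$ and densities $\rho_\sigma=a_\sigma^\dagger a_\sigma$:
\begin{align}
H={}&\int\! d^2r\Big[\sum_\sigma a_\sigma^\dagger\Big(-\frac{\nabla^2}{2m}-\mu_\sigma\Big)a_\sigma+g_F\rho_\uparrow\rho_\downarrow\Big]\nonumber\\
&+\frac{P^2}{2m_I}+\sum_\sigma g_\sigma\rho_\sigma(\bm R).
\end{align}
We set $\hbar=k_B=1$ and $\beta=1/T$. The interactions are short ranged, $g_F$ is attractive, and $g_\uparrow$ may differ from $g_\downarrow$. We make two assumptions.

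(i) In the absence of pairing, the gas is a Landau Fermi liquid with Fermi momentum $k_F$, velocity $v_F$, and density of states $N=k_F/2\pi v_F$ per spin. With $E_F\equiv k_Fv_F/2$, our small parameter is
\begin{equation}
\delta=\omega/E_F\ll1,\qquad \omega=\max(\Delta,T).
\end{equation}
For a dilute gas with scattering length $a_F$, the gap is of order $E_F/k_Fa_F$. We therefore keep all orders in the coupling $1/\ln(k_Fa_F)$ and drop only powers of $1/k_Fa_F$.

(ii) In this Fermi liquid the impurity forms a polaron, adiabatically connected to the bare particle, with a nonzero residue and dispersion $\epsilon_0+p^2/2M$. Dimer and trimer states lie higher by much more than $\omega$. The ratio $M/m$ is held fixed as $\delta\to0$.

The dressing cloud contains $\nu_\sigma=-\partial\epsilon_0/\partial\mu_\sigma$ fermions of spin $\sigma$, and we write
\begin{equation}
\nu_c=\nu_\uparrow+\nu_\downarrow,\qquad \nu_s=\nu_\uparrow-\nu_\downarrow .
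\end{equation}
The quantities $\epsilon_0$, $M$ and $\nu_\sigma$ refer to the normal liquid extrapolated to $T=0$. No smallness is required of $\nu_\sigma$.

We calculate two observables. The first is the complex energy $z=\epsilon_P-i\gamma/2$ of a polaron at rest, whose real part is the quantity studied in Ref.~\cite{AB}. The second is the free energy $F$ of a thermalized polaron. It is defined through the partition functions with and without the impurity in an area $\mathcal A$:
\begin{equation}
Z_1/Z_0=\mathcal A\,\frac{MT}{2\pi}\,e^{-\beta F}.
\end{equation}
The ratio of ejection and injection spectra measures $F$, up to the term $T\ln(M/m_I)$~\cite{Liu}. At $T=0$ we have $F=\epsilon_P$.

\section{The BKT transition}
\label{sec:bkt}
Away from the transition, the gap follows BCS theory with the renormalized transition temperature $T_c$~\cite{Leggett}. In particular $\Delta(0)=\pi e^{-\gamma_E}T_c$, where $\gamma_E$ is Euler's constant.

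Close to the transition, the static pair field fluctuates with weight $e^{-\beta\mathcal E}$, where~\cite{Gorkov}
\begin{equation}
\mathcal E=N\!\int\! d^2r\Big[\ln\frac{T}{T_c}\,|\Delta|^2+\frac{bv_F^2}{4}|\nabla\Delta|^2+\frac b2|\Delta|^4\Big]
\label{GL}
\end{equation}
and $b=7\zeta(3)/8\pi^2T^2$. The rescaling $|\psi|^2=bE_F|\Delta|^2/2\pi$ turns the energy density into $|\nabla\psi|^2/2-\tilde\mu|\psi|^2+U|\psi|^4/2$, with
\begin{equation}
\tilde\mu=-\frac{2\pi N}{bE_F}\ln\frac T{T_c},\qquad U=\frac{4\pi^2N}{bE_F^2}.
\end{equation}

Prokof'ev and Svistunov~\cite{PS} showed that this model has a universal equation of state,
$\langle|\psi|^2\rangle-\langle|\psi|^2\rangle_{\rm BKT}=T\lambda(X)$, where $X=(\tilde\mu-\tilde\mu_{\rm BKT})/TU$. In our variables, for $|T-\TB|\ll\TB$,
\begin{align}
\langle|\Delta|^2\rangle-\langle|\Delta|^2\rangle_{\rm BKT}&=\frac{16\pi^3}{7\zeta(3)}\frac{\TB^3}{E_F}\lambda(X),\label{eos}\\
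X&=\frac{E_F(\TB-T)}{2\pi\TB^2}.
\end{align}
The fluctuation window $|X|\lesssim1$ thus has width $\sim T^2/E_F$, and $|\Delta|^2\sim T^2\delta$ inside it. The slope $\lambda'$ tends to $1$ for $X\to\infty$ and to $0$ for $X\to-\infty$. Values of $\lambda$ are listed in Table~\ref{tab}.

The singular part of the free energy at a BKT transition scales as $\exp(-\mathrm{const}/\sqrt{|X|})$~\cite{K74}. Hence $\lambda$ and all its derivatives are continuous at $X=0$.

\begin{table}[b]
\caption{The function $\lambda=(\theta-1.068+X)/2$, from the Monte Carlo values of $\theta(X)$ published in Table~I of Ref.~\cite{PS}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$X$&$-2.006$&$-1.006$&$-0.756$&$-0.506$&$-0.256$\\
$\lambda$&$-0.963$&$-0.780$&$-0.695$&$-0.566$&$-0.347$\\ \hline
$X$&$-0.106$&$0.094$&$0.244$&$0.494$&$0.994$\\
$\lambda$&$-0.144$&$0.117$&$0.296$&$0.580$&$1.130$
\end{tabular}
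\end{ruledtabular}
\end{table}

\section{Beyond perturbation theory}
A polaron that exchanges an energy of order $\omega$ with the gas can absorb a momentum $q\sim\sqrt{M\omega}$. This satisfies
\begin{equation}
\omega/v_F\ll q\ll k_F .
\label{window}
\end{equation}
The polaron therefore scatters fermions only in the forward direction, and the medium screens this scattering statically.

In Appendix~\ref{app:count} we classify all diagrams by their order in $\delta$. The one with two forward vertices and a single fermion loop is of order $E_F\delta^{3/2}$. Once the physical mass and vertex are used in it, all other contributions depending on $\Delta$ or $T$ are $O(E_F\delta^2)$, up to powers of $\ln\delta$. It remains to find the vertex and to evaluate this diagram.

To find the vertex, place a small and slowly varying density $n_I$ of polarons at rest in the normal liquid, at fixed $\mu_\sigma$. The energy of a fermionic quasiparticle changes through its interaction both with the polarons and with the displaced fermions. By definition, the total change is $A_\sigma n_I$, where $A_\sigma$ is the forward amplitude in the static limit selected by Eq.~\eqref{window}. It is isotropic, since the polarons are at rest.

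The local Fermi sea responds with $\delta n_\sigma=-NA_\sigma n_I$. Quasiparticle number equals particle number, so we also have $\delta n_\sigma=\nu_\sigma n_I$. Thus
\begin{equation}
A_\sigma=-\nu_\sigma/N
\label{ward}
\end{equation}
to all orders in the interactions. The effective coupling is $\sum_{a=c,s}A_a\rho_a(\bm R)$, with $\rho_{c,s}=\rho_\uparrow\pm\rho_\downarrow$ and $A_a=-\nu_a/2N$.

At distances $r\ll v_F/\omega$, the normal and anomalous propagators in imaginary time are $NJ_0(k_Fr)$ times
\begin{align}
\G(\tau)&=\int_0^\infty\!\! d\xi\,\frac{\cosh[E(\beta/2-\tau)]}{\cosh(\beta E/2)},\label{Gdef}\\
\F(\tau)&=\int_0^\infty\!\! d\xi\,\frac{\Delta}{E}\frac{\sinh[E(\beta/2-\tau)]}{\cosh(\beta E/2)},\label{Fdef}
\end{align}
where $E=\sqrt{\xi^2+\Delta^2}$. The fermion loop is then
\begin{gather}
\langle\delta\rho_a(\bm r,\tau)\,\delta\rho_a(0,0)\rangle=2N^2J_0^2(k_Fr)\,h_a(\tau),\label{loop}\\
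h_c=\G^2+\F^2,\qquad h_s=\G^2-\F^2 .
\end{gather}
The two signs are the usual BCS coherence factors for a scalar and a spin-dependent potential. The cross correlation vanishes by spin symmetry.

The diagram contributes to $F$ the integral of Eq.~\eqref{loop} over $0<\tau<\beta$, multiplied by $-A_a^2/2$ and averaged over the displacement $\bm r$ of the polaron. This displacement is Gaussian, with variance $\sigma^2=\tau(1-\tau/\beta)/M$ per component. With $x=k_F^2\sigma^2\gg1$,
\begin{equation}
\langle J_0^2(k_Fr)\rangle=e^{-x}I_0(x)\simeq(2\pi x)^{-1/2}.
\end{equation}
For the on-shell self-energy at zero momentum, the variance is $\tau/M$, the prefactor is $-A_a^2$, and $\tau=it$ runs over positive real times. Using Eq.~\eqref{ward} and the symmetry $h_a(\beta-\tau)=h_a(\tau)$, we arrive at
\begin{align}
F&=\epsilon_0-\sum_a\kappa_a\,\fp\int_0^{\beta/2}\!\frac{h_a(\tau)\,d\tau}{\sqrt{\tau(1-\tau/\beta)}},\label{F}\\
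z&=\epsilon_0-\sum_a\kappa_a\,\fp\int_0^{i\infty}\frac{h_a(\tau)\,d\tau}{\sqrt\tau},\label{z}\\
\kappa_a&=\frac{\nu_a^2}{k_F}\sqrt{\frac{M}{8\pi}} .\label{kappa}
\end{align}
The Landau parameters of the gas have dropped out, and the impurity enters only through $\kappa_c$ and $\kappa_s$.

The symbol f.p.\ denotes the finite part at $\tau=0$, where $h_a\simeq1/\tau^2$. The discarded terms are a constant and, in $F$, a term linear in $T$. They renormalize $\epsilon_0$ and $M$, for which we already use the physical values.

The two observables are closely related. For a polaron with momentum $\bm p$, the recoil factor is $\exp[-\tau(q^2+2\bm p\cdot\bm q)/2M]$. Its Maxwell average is $\exp[-q^2\tau(1-\tau/\beta)/2M]$, which is the kernel of $F$. The real-time contour can then be moved to run through $\beta/2$, and its vertical part contributes only to the damping. Hence $F-\epsilon_0$ is the thermal average of the polaron energy shift over momenta.

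\section{Normal phase}
For $\Delta=0$, both $h_a$ reduce to $h_N=(\pi T/\sin\pi T\tau)^2$. The integrals are done in Appendix~\ref{app:int} and give
\begin{align}
z_N&=\epsilon_0-(1+i)\frac\pi2\zeta(\tfrac32)(\kappa_c+\kappa_s)T^{3/2},\label{zN}\\
F_N&=\epsilon_0-a_0(\kappa_c+\kappa_s)T^{3/2},\label{FN}
\end{align}
where
\begin{equation}
a_0=\pi\sum_{k\ge1}\frac{k+1/2}{[k(k+1)]^{3/2}}=3.252 .
\end{equation}
The polaron line moves down with temperature by exactly its half width. The linewidth $\gamma=\pi\zeta(3/2)(\kappa_c+\kappa_s)T^{3/2}$ measures the coupling $\kappa_c+\kappa_s$, so the probe can be calibrated in the normal phase.

\section{Results}
At $T=0$ we have $\G=\Delta K_1(\Delta\tau)$ and $\F=\Delta K_0(\Delta\tau)$. The integral in Eq.~\eqref{F} equals $C\Delta^{3/2}$ for $a=c$ and $-2C\Delta^{3/2}$ for $a=s$, with $C=\Gamma(1/4)^4/6\sqrt{2\pi}=11.49$ (Appendix~\ref{app:int}). This gives our central result,
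\begin{equation}
\boxed{\;\epsilon_P=\epsilon_0-\frac{\Gamma(1/4)^4}{24\pi}\,(\nu_c^2-2\nu_s^2)\,\frac{\sqrt M\,\Delta^{3/2}}{k_F}\;}
\label{zero}
\end{equation}
with corrections of order $\Delta^2/E_F$ up to logarithms.

The shift is parametrically larger than the condensation energy per fermion. It is also larger than the relative change of the compressibility would suggest, which is of order $\delta^2$ up to logarithms. Its origin is instead the redistribution of spectral weight to frequencies above $2\Delta$, at the momenta of Eq.~\eqref{window}. Pairing lowers the energy if $\nu_c^2>2\nu_s^2$, which includes the spin-independent case of Ref.~\cite{AB}. If the cloud contains only one spin component, then $|\nu_s|=|\nu_c|$ and pairing raises the energy.

For a spin-independent interaction $\kappa_s=0$, and $\kappa_c$ can be eliminated between Eqs.~\eqref{zN} and \eqref{zero}. Approaching the transition from the normal side, we find for $\delta\to0$
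\begin{equation}
\frac{\epsilon_P(T_c)-\epsilon_P(0)}{\gamma(T_c)}=\frac{C\,(\pi e^{-\gamma_E})^{3/2}}{\pi\zeta(3/2)}-\frac12=2.78 .
\label{ratio}
\end{equation}
This number depends neither on the impurity mass nor on any coupling constant.

At intermediate temperatures we write
\begin{equation}
F=F_N-\kappa_c\Phi_c-\kappa_s\Phi_s,\quad
\Phi_a=\int_0^{\beta/2}\!\frac{(h_a-h_N)\,d\tau}{\sqrt{\tau(1-\tau/\beta)}} .
\label{Phi}
\end{equation}
We prove in Appendix~\ref{app:sign} that, at every temperature, $\Phi_c$ is positive and strictly increasing in $\Delta$, while $\Phi_s$ is negative. For a spin-independent interaction of any strength, pairing therefore lowers the free energy monotonically in the gap. For $\Delta\ll T$ (Appendix~\ref{app:int}),
\begin{equation}
\Phi_a\simeq b_a\frac{\Delta^2}{\sqrt T},\qquad b_c=7.73,\quad b_s=-17.96 .
\label{ba}
\end{equation}

We now turn to the fluctuation window. Fix the static field $\Delta(\bm r)$ of Eq.~\eqref{GL} and integrate out all other degrees of freedom. The fermions have Matsubara frequencies of at least $\pi T$, and the nonstatic pair modes of at least $2\pi T$. The result is therefore analytic in $\Delta(\bm r)$ and $T$, and local on the scale $v_F/T$. By gauge invariance, a polaron at $\bm R$ has the free energy
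\begin{equation}
F[\Delta]=F_N(T)-B\,|\Delta(\bm R)|^2+\dots
\label{local}
\end{equation}
The coefficient can be read off from a uniform field. Equation~\eqref{ba} gives $B=(\kappa_cb_c+\kappa_sb_s)/\sqrt T$, with relative corrections of order $\delta^{1/2}$.

The omitted terms contain $|\Delta|^4/T^2$ or $v_F^2|\nabla\Delta|^2/T^2$ in place of $|\Delta|^2$. Their variation across the window is smaller by a factor $\delta$, up to logarithms. Moreover $\beta B|\Delta|^2\sim\delta^{3/2}$, so the first cumulant suffices in $e^{-\beta F}=\langle e^{-\beta F[\Delta]}\rangle$. This average includes vortex configurations. Vortices are too shallow to trap the polaron here, unlike in a Bose gas~\cite{Comaron}.

Equations~\eqref{eos} and \eqref{FN} now give
\begin{align}
F(T)&-F(\TB)=-\tfrac32a_0(\kappa_c+\kappa_s)\TB^{1/2}\,(T-\TB)\nonumber\\
&-\frac{16\pi^3}{7\zeta(3)}(\kappa_cb_c+\kappa_sb_s)\frac{\TB^{5/2}}{E_F}\,\lambda(X).
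\label{crit}
\end{align}
The free energy is smooth through the transition. For $\kappa_s=0$ its slope is
\begin{equation}
\frac{dF}{dT}=\kappa_c\sqrt{\TB}\,\big[72.5\,\lambda'(X)-4.88\big].
\label{slope}
\end{equation}
Mean-field theory corresponds to $\lambda'=1$ below $T_c$. Table~\ref{tab} gives $\lambda'(0)\simeq1.3$, and the largest difference quotient in the table is $1.35$.

This can be compared with the prescription of Ref.~\cite{AB}, in which the BCS gap is switched off when the Nelson-Kosterlitz condition $|\psi|^2=2T/\pi$ is met. That happens a distance $4T^2/E_F$ below $T_c$, and it amounts to a step of height $2/\pi$ in $\lambda$. Interpolating in Table~\ref{tab}, the true $\lambda$ has dropped by $2/\pi$ only at $X\simeq-0.64$, that is, about $4T^2/E_F$ above $\TB$. The rise of $F$ is thus spread over as wide an interval as in mean-field theory. The jump of the superfluid density produces no narrower feature.

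Finally, a polaron exactly at rest behaves differently from the thermal average just below the transition. For a uniform gap with $\gamma\ll\Delta\ll T$, Eq.~\eqref{z} is dominated by times $t\sim1/\Delta$. Appendix~\ref{app:int} gives
\begin{equation}
z-z_N\simeq\frac{1+i}{4}\,C\,(\kappa_c-2\kappa_s)\,\Delta^{3/2},
\label{anom}
\end{equation}
with relative corrections of order $\sqrt{\Delta/T}$ and $\sqrt{\gamma/\Delta}$. For $\kappa_s=0$, a small gap therefore narrows the line and \emph{raises} $\epsilon_P$, before the shift turns negative at lower temperatures. The spin channel broadens the line, in analogy with the Hebel-Slichter peak~\cite{HS}.

\section{Discussion and outlook}
We have determined how pairing and temperature shift the energy of a mobile impurity in a weakly paired 2D Fermi gas. Equations~\eqref{F}--\eqref{kappa} replace second-order perturbation theory by an expansion in $\sqrt\delta$ that holds for strong impurity coupling and includes the interactions in the bath. They reduce to the theory of Ref.~\cite{AB} at weak coupling, as we check in Appendix~\ref{app:int}. The inputs $M$ and $\nu_\sigma$ are normal-state properties, and Eq.~\eqref{ratio} does not need even these.

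The derivation has the status of a Fermi-liquid result. It holds to every order in the diagrammatic expansion under assumptions (i) and (ii), and it does not prove these assumptions.

Three limitations remain. First, the corrections fall off only as $\sqrt\delta$ times logarithms, so they may be sizeable for the gaps of present experiments. In particular, we say nothing about the maximum that Ref.~\cite{AB} finds in the BCS-BEC crossover. Second, the impurity must satisfy $M\ll k_F^2/\omega$, which excludes the static limit. Third, inside the fluctuation window we have calculated $F$ but not $z$. The term in Eq.~\eqref{anom} then samples the pair field over distances $v_F/\Delta$, comparable to its correlation length. The line of a polaron at rest may therefore be sensitive to the loss of phase coherence in a way that $F$ is not, and it would be worth calculating.

\appendix
\section{Power counting}
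\label{app:count}
We eliminate all states with energy above a cutoff $\Lambda$, where $\omega\ll\Lambda\ll E_F$. With a single impurity, the resulting couplings have the form $d^\dagger d\,(a^\dagger a)^j$ with $j\ge1$, where $d$ annihilates a polaron. Their size and momentum dependence are set by $k_F$ and $E_F$. The fermions retain their Landau and Cooper interactions~\cite{Shankar}.

Parts of diagrams that are dominated by energies near $\Lambda$ only renormalize these couplings and the dispersion. They are accounted for by using the physical $\epsilon_0$, $M$ and $A_\sigma$. We need to estimate the remainder, which comes from energies of order $\omega$. Powers of $\ln\delta$ are suppressed throughout.

\emph{Noninteracting BCS quasiparticles.} Consider a time-ordered diagram with $V$ vertices and $I=\sum_vj_v$ fermion lines. Each line carries an integral $N\int d\xi\,d\theta/2\pi$ and bounded coherence and occupation factors, and so gives a factor $\omega$. There are $V-1$ energy denominators of order $\omega$. The diagram is therefore of order
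\begin{equation}
E_F\,\delta^{\,I-V+1}\times(\text{angular phase space}).
\end{equation}
If any vertex has $j\ge2$, then $I>V$ and the diagram is $O(E_F\delta^2)$. This covers the three-body terms, including the direct coupling to Cooper pairs.

Otherwise $I=V$, and the fermion lines form closed loops. A loop with one vertex is the Hartree term. Its part of order $\omega$ vanishes by particle-hole symmetry at the Fermi surface, which leaves $O(E_F\delta^2)$. The difference between fixing the density and fixing $\mu_\sigma$ is of the same order.

Now let there be $L$ loops, with $n_l\ge2$ vertices each. The denominators are of order $\omega$ only if all polaron momenta are $O(\sqrt{M\omega})$. Consecutive fermion momenta on a loop then differ by this amount. This confines $n_l-1$ relative angles to ranges of width $\delta^{1/2}$, and the diagram is of order
\begin{equation}
E_F\,\delta^{\,1+\frac12\sum_l(n_l-1)} .
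\label{count}
\end{equation}
The exponent is $3/2$ for $L=1$, $n_1=2$, and at least $2$ in every other case. Expanding a vertex in the polaron momenta costs a further factor $\delta^{1/2}$, and expanding it in $\xi$ costs $\delta$.

\emph{Interactions in the bath.} Up to relative order $\delta$, the correlation functions of a superfluid Fermi liquid are trees of fermion loops joined by Landau and pair interactions~\cite{Leggett,Shankar}. The exception is the static pair field in the fluctuation window, which is treated separately in the main text.

Take a loop with $n$ vertices and momentum transfers $q\gg\omega/v_F$. In its frequency-dependent part, the frequency integral gives $\omega$, the $\xi$ integral removes one propagator, and the other $n-1$ propagators are of order $1/v_Fq$. This part is thus of order
\begin{equation}
N\omega/(v_Fq)^{n-1}.
\label{loopsize}
\end{equation}
Each of the $n-1$ integrals over a polaron propagator gives $M\omega$, so Eq.~\eqref{loopsize} reproduces Eq.~\eqref{count}.

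Only two kinds of loop are larger than this estimate. One is the static particle-hole bubble, of order $N$. Chains of these bubbles screen each vertex and produce the amplitude $A_\sigma$ of Eq.~\eqref{ward}. The other is the pair bubble, whose chains produce a pair propagator of order $1/N$.

Joining two loops of the size \eqref{loopsize} by an interaction of order $1/N$ gives $N\omega^2/(v_Fq)^n$ for $n$ external vertices. This is smaller than a single loop by $\omega/v_Fq\sim\delta^{1/2}$. The leading term therefore contains just one frequency-dependent bubble, with a screened vertex at each end.

\emph{Collective modes.} The Bogoliubov-Anderson and amplitude modes enter the density response through two density-pair bubbles. For $q\gg\omega/v_F$ they contribute at most $O[N(\omega/v_Fq)^2]$. For $q\lesssim\omega/v_F$ the entire response is $O(N)$. The frequency sum over the polaron propagator gives a factor of order one. Their contribution to the energy is therefore of order
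\begin{equation}
A^2N\!\int\! d^2q\,\min\!\Big[1,\frac{\omega^2}{v_F^2q^2}\Big]\sim\frac{\omega^2}{E_F}\ln\frac1\delta ,
\end{equation}
which is again subleading.

\emph{Real times.} The same counting applies to $z$, with one further scale, the damping $\gamma\sim\omega\delta^{1/2}$. It can affect the integral in Eq.~\eqref{z} only at $t\gtrsim1/\gamma$. In the normal phase the integrand decays exponentially for $t\gg1/T$, so this is irrelevant. For $0<T<T_c$ it decays at least as $t^{-3/2}$. In that range we claim Eq.~\eqref{z} only with a relative error $O(\sqrt{\gamma/\Delta})$.

\section{Integrals}
\label{app:int}
\emph{Zero temperature.} We use~\cite{GR}
\begin{equation}
\int_0^\infty\! x^{s-1}K_n^2\,dx=\frac{2^{s-3}\,\Gamma(\frac s2)^2\,\Gamma(\frac s2+n)\Gamma(\frac s2-n)}{\Gamma(s)} .
\end{equation}
Its analytic continuation to $s=1/2$ is the finite part. For $n=0$ it equals $\Gamma(1/4)^4/4\sqrt{2\pi}=3C/2$. For $n=1$ it equals $-C/2$, since $\Gamma(5/4)\Gamma(-3/4)=-\Gamma(1/4)^2/3$. The combinations $K_1^2\pm K_0^2$ give $C$ and $-2C$, and hence Eq.~\eqref{zero}.

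\emph{Normal phase.} Write
\begin{equation}
h_N(\tau)=\int_{-\infty}^\infty d\Omega\,\frac{\Omega\,e^{-\Omega\tau}}{1-e^{-\beta\Omega}} .
\end{equation}
The integral $\int_0^{i\infty}\tau^{-1/2}e^{-\Omega\tau}d\tau$ is $\sqrt{\pi/\Omega}$ for $\Omega>0$ and $i\sqrt{\pi/|\Omega|}$ for $\Omega<0$. The $T=0$ term is a pure power and has zero finite part. Each half axis then contributes
\begin{equation}
\sqrt\pi\int_0^\infty\frac{\Omega^{1/2}\,d\Omega}{e^{\beta\Omega}-1}=\frac\pi2\zeta(\tfrac32)\,T^{3/2},
\end{equation}
the negative one with a factor $i$. This gives Eq.~\eqref{zN}.

For $F_N$, put $u=T\tau$ and use $\pi^2/\sin^2\pi u=\sum_{k\in\mathbb Z}(u-k)^{-2}$. For $k\ge2$,
\begin{equation}
\int_0^1\frac{du}{\sqrt{u(1-u)}\,(k-u)^2}=\frac{\pi(k-1/2)}{[k(k-1)]^{3/2}},
\end{equation}
and the terms with $k\le-1$ follow from $u\to1-u$. The finite parts for $k=0,1$ are $\Gamma(-3/2)\Gamma(1/2)/\Gamma(-1)=0$. Half of the total is $a_0$.

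\emph{Small gap, free energy.} With $\omega_n=(2n+1)\pi T$ and $W_n=\sqrt{\omega_n^2+\Delta^2}$, Eqs.~\eqref{Gdef} and \eqref{Fdef} have the Fourier series
\begin{align}
\G&=2\pi T\sum_{n\ge0}\frac{\omega_n}{W_n}\sin\omega_n\tau,\nonumber\\
\F&=2\pi T\sum_{n\ge0}\frac{\Delta}{W_n}\cos\omega_n\tau .
\label{series}
\end{align}
Let $\varphi(u)=\ln\cot(\pi u/2)$ and $\Psi(u)=\int_0^u\varphi$. To lowest order in $\Delta$, $\F=\Delta\varphi$ and $\G=\pi T/\sin\pi u-\Delta^2\Psi/2T$. Thus $b_c=S_1-S_2$ and $b_s=-S_1-S_2$, where
\begin{align}
S_1&=\int_0^{1/2}\frac{\varphi^2\,du}{\sqrt{u(1-u)}}=12.846,\\
S_2&=\int_0^{1/2}\frac{\pi\Psi\,du}{\sqrt{u(1-u)}\,\sin\pi u}=5.117 .
\end{align}
The values follow by expanding the integrands in $u$ and $\ln u$ and integrating term by term.

\emph{Small gap, polaron at rest.} For $\tau=it$, the integrand of $\G$ is $\cos Et-i\tanh(\beta E/2)\sin Et$. That of $\F$ is $(\Delta/E)[\tanh(\beta E/2)\cos Et-i\sin Et]$. For $t\sim1/\Delta\gg\beta$ the terms with $\tanh$ are negligible, so that
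\begin{equation}
\G=-\frac{\pi\Delta}2J_1(\Delta t),\qquad \F=-\frac{i\pi\Delta}2J_0(\Delta t).
\end{equation}
The integral $\int_0^\infty x^{-1/2}J_n^2\,dx$ equals $\Gamma(1/4)^4/4\pi^{5/2}$ for $n=0$, and one third of this for $n=1$~\cite{GR}. Inserting these in Eq.~\eqref{z}, with $d\tau/\sqrt\tau=e^{i\pi/4}dt/\sqrt t$, gives Eq.~\eqref{anom}. Times $t\lesssim\beta$ contribute $O(\kappa_a\Delta^2/\sqrt T)$.

\emph{Weak coupling.} At $T=0$, and apart from a counterterm, the second-order self-energy of Ref.~\cite{AB} with effective coupling $g$ is
\begin{equation}
-2g^2\!\int\!\frac{d^2k\,d^2p}{(2\pi)^4}\,\frac{u_p^2v_k^2+u_kv_ku_pv_p}{E_k+E_p+|\bm k-\bm p|^2/2m_I},
\end{equation}
where $u_k$ and $v_k$ are the BCS amplitudes. The angular average of the inverse denominator is
\begin{equation}
\prod_\pm\Big[E_k+E_p+\frac{(k\pm p)^2}{2m_I}\Big]^{-1/2}\simeq\frac{\sqrt{m_I/2}}{k_F\sqrt{E_k+E_p}}
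\end{equation}
near the Fermi surface. We write $y^{-1/2}=\int_0^\infty e^{-y\tau}d\tau/\sqrt{\pi\tau}$ for $y=E_k+E_p$ and perform the two $\xi$ integrals. The result is
\begin{equation}
-\frac{2g^2N^2}{k_F}\sqrt{\frac{m_I}{2\pi}}\;\fp\int_0^\infty\frac{h_c\,d\tau}{\sqrt\tau} .
\end{equation}
This is Eq.~\eqref{F} with the lowest-order values $M=m_I$, $\nu_c=-2Ng$ and $\nu_s=0$.

\section{Sign of the pairing shift}
\label{app:sign}
The integrand of Eq.~\eqref{Gdef} is positive and decreases with $E$ for $0<\tau<\beta$. Hence $0<\G<\sqrt{h_N}$, so $h_s<h_N$ and $\Phi_s<0$.

For $\Phi_c$, introduce an auxiliary coordinate $y\ge0$ and define
\begin{align}
w(\tau,y)&=\sum_{k\in\mathbb Z}(-1)^kK_0\big(\Delta\sqrt{(\tau+k\beta)^2+y^2}\big)\nonumber\\
&=\int_0^\infty\frac{ds}{2s}\,e^{-\Delta^2s-y^2/4s}\,\Theta(\tau,s),
\label{w}
\end{align}
where $\Theta=\sum_k(-1)^ke^{-(\tau+k\beta)^2/4s}$. Expanding Eq.~\eqref{Fdef} in powers of $e^{-\beta E}$ shows that $\F=\Delta w$ and $\G=-w_\tau$ at $y=0$, where subscripts denote derivatives. Also $w_y=0$ at $y=0$, and $w=0$ at $\tau=\beta/2$.

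Since $w_{\tau\tau}+w_{yy}=\Delta^2w$ for $0<\tau<\beta$,
\begin{equation}
\partial_y\big(w_\tau^2+\Delta^2w^2-w_y^2\big)=2\,\partial_\tau(w_\tau w_y).
\end{equation}
Integration over the half strip between $\tau$ and $\beta/2$ gives
\begin{equation}
Q_\Delta(\tau)\equiv\int_\tau^{\beta/2}h_c\,d\tau'=2\int_0^\infty w_\tau w_y\,dy .
\end{equation}

By Poisson summation, $\Theta$ is a positive multiple of the Jacobi function $\vartheta_2(\pi u,\eta)$, with $u=T\tau$ and $\eta=e^{-4\pi^2T^2s}$. By the product formula, it is thus proportional to
\begin{equation}
\cos\pi u\prod_{n\ge1}\big(1+2\eta^{2n}\cos2\pi u+\eta^{4n}\big).
\end{equation}
Each factor is positive and decreasing for $0<u<1/2$. By Eq.~\eqref{w}, both $-w_\tau$ and $-w_y$ are then positive and strictly decreasing in $\Delta$. It follows that $Q_\Delta(\tau)$ is strictly decreasing in $\Delta$.

Next, Eq.~\eqref{series} gives
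\begin{equation}
\int_0^{\beta/2}\!(h_c-h_N)\,d\tau=\pi^2T\sum_{n\ge0}\Big[\frac{\omega_n^2+\Delta^2}{W_n^2}-1\Big]=0,
\end{equation}
which expresses Anderson's theorem~\cite{Anderson}. Thus $Q_0-Q_\Delta$ vanishes at $\tau=\beta/2$ and is $O(\tau\ln^2\tau)$ as $\tau\to0$.

The kernel $K(\tau)=[\tau(1-\tau/\beta)]^{-1/2}$ decreases on $(0,\beta/2)$. Integrating Eq.~\eqref{Phi} by parts, we obtain
\begin{equation}
\Phi_c=\int_0^{\beta/2}|K'(\tau)|\,\big[Q_0(\tau)-Q_\Delta(\tau)\big]\,d\tau .
\end{equation}
This is positive and strictly increasing in $\Delta$, as claimed.

\end{document}
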